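\documentclass[11pt]{amsart}
\usepackage[left=2cm,top=2cm,right=3cm,nofoot]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\re}{\mathbb{R}}

\begin{document}

\title[Paneitz type equations without bifurcation]{Multiplicity for Paneitz type equations without bifurcation theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study positive solutions of $\Delta^2u-\alpha\Delta u+\beta(u-u^q)=0$ which are constant on the level sets of a proper isoparametric function on a closed Riemannian manifold. J. Julio-Batalla and J. Petean used global bifurcation to find solutions with a prescribed number of critical points. We give a short proof of their theorem. By Rolle's theorem the iteration $u\mapsto(\Delta^2-\alpha\Delta+\beta)^{-1}u^q$ creates no critical points, and since a sphere is not contractible one can start it so that none is lost. The proof needs no blow-up analysis and no Liouville theorem. It also removes the symmetry hypothesis on the isoparametric function, and allows some supercritical exponents when both focal submanifolds have positive dimension.
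\end{abstract}

\maketitle

\section{Introduction}

Let $(M^n,g)$ be a closed connected Riemannian manifold, $n\geq3$, and let $\Delta$ be its non-positive Laplacian. Given $\alpha,\beta>0$ and $q>1$, we look for positive solutions of the {\it Paneitz type equation}
\begin{equation}\label{PDE}
\Delta^2u-\alpha\Delta u+\beta(u-u^q)=0 .
\end{equation}
The critical exponent is $p^*=(n+4)/(n-4)$ if $n>4$, and $p^*=\infty$ otherwise.

The equation, studied by Z. Djadli, E. Hebey and M. Ledoux in \cite{DHL}, is modelled on the one for conformal metrics of constant $Q$-curvature. The existence of such metrics was proved, under positivity assumptions, by M. Gursky and A. Malchiodi \cite{GM} and by F. Hang and P. Yang \cite{HY}. Examples of non-uniqueness were given by R. Bettiol, P. Piccione and Y. Sire \cite{BPS}. In \cite{JP}, J. Julio-Batalla and J. Petean found arbitrarily many such metrics on products of Einstein manifolds, as a consequence of a multiplicity theorem for Equation (\ref{PDE}). For the second order analogue of their theorem see \cite{HP,BJP}. The purpose of this article is to give a simpler proof of the theorem of \cite{JP}.

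\medskip

Let $F:M\to\re$ be a {\it proper isoparametric function}. This means that $|\nabla F|^2$ and $\Delta F$ are smooth functions of $F$, and that the {\it focal submanifolds} $M_0$ and $M_1$, where $F$ attains its minimum and its maximum, have dimensions $d_0,d_1\leq n-2$. Let ${\bf d}:M\to[0,D]$ be the distance to $M_0$, where $D$ is the distance from $M_0$ to $M_1$, and let $h(t)$ be the mean curvature of ${\bf d}^{-1}(t)$. On functions of ${\bf d}$ the Laplacian acts as $Lu=u''+hu'$, and Equation (\ref{PDE}) becomes
\begin{equation}\label{ODE}
u''''+2hu'''+(2h'+h^2-\alpha)u''+(h''+hh'-\alpha h)u'+\beta(u-u^q)=0,
\end{equation}
with $u'=u'''=0$ at $0$ and $D$. We denote the eigenvalues of $L$ by $0=\lambda_0>\lambda_1>\lambda_2>\cdots$. Let $m=n-\min\{d_0,d_1\}$, and set $p_F^*=(m+4)/(m-4)$ if $m>4$ and $p_F^*=\infty$ otherwise. Note that $p_F^*\geq p^*$. In Section 5 we prove:

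\begin{theorem}\label{Main}
Let $\alpha,\beta>0$ with $\alpha^2\geq4\beta$, and let $1<q<p_F^*$. Suppose that for some $i\geq1$
\begin{equation}\label{Hyp}
\tfrac12\Bigl(\alpha-\sqrt{\alpha^2+4\beta(q-1)}\Bigr)<\lambda_i .
\end{equation}
Then for every $k\in\{1,\dots,i\}$ Equation (\ref{ODE}) has a positive solution with exactly $k+1$ critical points in $[0,D]$, all of them nondegenerate. In particular there are at least $i$ nonconstant positive solutions.
\end{theorem}

Theorem 1.1 of \cite{JP} is the case in which $h$ is antisymmetric about $D/2$, $\alpha^2>4\beta$ and $q<p^*$. Two comments on its statement in the arXiv version are needed. The right side of (\ref{Hyp}) is misprinted there as $-\lambda_i$. That condition would always hold, and what is proved in \cite[Theorem 5.2]{JP} is the result under (\ref{Hyp}). Also, the assumption $q<p^*$ is left out of the statement but is used in the proof. We show in Remark \ref{Sharp} that the statement is false without it.

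The proof in \cite{JP}, which is the only earlier one we know, follows branches of solutions by means of the bifurcation theorems of M. Crandall and P. Rabinowitz \cite{CR,Ra}. A series of lemmas on a singular first order system keeps the branches apart. To control them one needs a compactness theorem and a uniqueness theorem for small $\alpha$, and both rest on blow-up and on the Liouville theorems of \cite{Lin,WX}.

We use none of these results. We keep $\alpha$ and $\beta$ fixed and iterate the map $T$ which sends $u$ to $(\Delta^2-\alpha\Delta+\beta)^{-1}u^q$, normalized in $L^{q+1}$. By Rolle's theorem $T$ does not increase the number of critical points, and the case of equality gives nondegeneracy (Section 3). By H\"older's inequality $T$ does not increase the energy and has bounded orbits (Section 4). Under (\ref{Hyp}) there is a small $(k-1)$-sphere of functions around the constant $1$, with lower energy than $1$ and with at most $k+1$ critical points. A homotopy argument shows that some of them keep exactly $k+1$ critical points for as many steps as we like (Section 5), and their orbits accumulate at the desired solution. Apart from this we need only Sturm--Liouville theory and linear elliptic theory, as recalled in Section 2.

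The ingredients have a history. A. Buslaev and V. Tikhomirov \cite{BT} combined a normalized iteration, a count of zeros and Borsuk's theorem to solve odd nonlinear eigenvalue problems; see also the account by D. Edmunds and J. Lang \cite{EL}. This is the method closest to ours. For positive solutions there are no zeros to count and no odd symmetry, so we count critical points, start near the constant solution, and deform the exponent to $1$. The lap number is due to H. Matano \cite{Ma}, and P. Brunovsk\'y and B. Fiedler \cite{BF} used topology to select orbits of parabolic equations with a prescribed number of zeros. Our use of Rolle's theorem goes back to J. Liouville (see \cite{BH}) and G. P\'olya \cite{Po}. The factorization of the fourth order operator is used in \cite{DHL,JP}, and the second order analogue of $p_F^*$ appears in \cite{BJP}.

\medskip

The geometric application of \cite{JP} now holds without the symmetry condition. Suppose that $(M,g)$ and $(M',g')$ are closed positive Einstein manifolds of dimension at least $3$, and let $N=\dim (M\times M')$. For conformal factors depending only on $M$, the constant $Q$-curvature equation of $g+\delta g'$ is (\ref{PDE}) with $q=(N+4)/(N-4)<p^*$. By the formulas in \cite{JP}, for small $\delta$ we have $\alpha^2>4\beta>0$, with $\alpha$ of order $\delta^{-1}$ and $\beta$ of order $\delta^{-2}$. So if $M$ has any proper isoparametric function, the number of constant $Q$-curvature metrics given by Theorem \ref{Main} tends to infinity as $\delta\to0$.

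\section{The Paneitz-type operator on invariant functions}

We recall the standard facts that we need. For the geometry see \cite{Wa} and \cite[Section 2]{BJP}. Integrals and norms $\|\cdot\|_s$ are taken with respect to the Riemannian measure, normalized to have total mass $1$.

The level sets of $F$ are those of ${\bf d}$, and they are tubes around each focal submanifold. A function is called {\it invariant} if it is constant on them. Let $X$ be the space of smooth invariant functions on $M$. We identify $u\in X$ with its restriction to a shortest geodesic from $M_0$ to $M_1$. This is a smooth function on $[0,D]$ whose odd derivatives vanish at the end points. We have $th(t)\to n-d_0-1$ as $t\to0$, and $(t-D)h(t)\to n-d_1-1$ as $t\to D$. Hence $h>0$ near $0$, $h<0$ near $D$, and
\[
Lu(0)=(n-d_0)u''(0),\qquad Lu(D)=(n-d_1)u''(D).
\]
Thus a critical point $t\in[0,D]$ of $u$ is degenerate, that is $u''(t)=0$, if and only if $Lu(t)=0$. The volume $H(t)$ of ${\bf d}^{-1}(t)$ is positive and bounded on $(0,D)$, and satisfies $H'=hH$. So $(Hu')'=HLu$.

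By Sturm--Liouville theory the eigenvalues $\lambda_j$ are simple, the eigenfunctions $\varphi_0=1,\varphi_1,\varphi_2,\ldots\in X$ form an orthonormal basis of the invariant functions in $L^2(M)$, and $\varphi_j$ has at most $j$ zeros in $(0,D)$. The singular end points do not affect the usual proofs. The Rayleigh quotient on invariant $H^1$ functions gives a basis of solutions of $L\varphi=\lambda\varphi$, and these are eigenfunctions of $\Delta$ on all of $M$ because $M_0$ and $M_1$ have codimension at least $2$. Simplicity holds because $H$ times the Wronskian is constant and tends to $0$ at the end points. The bound on the zeros is Courant's nodal domain argument.

Since $\alpha^2\geq4\beta$, there are $c_1,c_2>0$ such that
\[
P:=\Delta^2-\alpha\Delta+\beta=(c_1-\Delta)(c_2-\Delta).
\]
Equation (\ref{PDE}) reads $Pu=\beta u^q$. The operator $P$ is invertible, and $P^{-1}$ preserves $X$ because it sends each $\varphi_j$ to a multiple of itself. The strong maximum principle, applied to each factor, shows that $P^{-1}f>0$ if $f\geq0$ and $f\not\equiv0$.

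The elliptic estimate $\|u\|_{W^{4,s}}\leq C\|Pu\|_s$, $1<s<\infty$, shows that $P^{-1}:C^0(M)\to C^2(M)$ is compact. With the Sobolev embedding it also gives
\begin{equation}\label{Sob}
\|u\|_\infty\leq C\|Pu\|_s\qquad\text{for }u\in X,\quad s>\max\{1,m/4\}.
\end{equation}
We may use the embedding in dimension $m$ because $M$ is covered by charts in which invariant functions depend on at most $m$ coordinates: take Fermi coordinates near $M_0$ and $M_1$, and use ${\bf d}$ as a coordinate elsewhere.

\section{Results on critical points}

For $u\in X$ let $Z(u)$ be the number of critical points of $u$ in $[0,D]$, which always include $0$ and $D$. The {\it lap number} $\ell(u)$ is the least number of closed intervals, or {\it laps}, into which $[0,D]$ can be divided so that $u$ is strictly monotone on each. Both numbers may be infinite, and $\ell(u)+1\leq Z(u)$. If all the critical points of $u$ are nondegenerate, then $Z(v)=Z(u)$ for every $v\in X$ sufficiently close to $u$ in $C^2$.

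\begin{lemma}\label{Rolle}
Let $c\geq0$, $u\in X$ and $f=cu-Lu$. Then $Z(u)\leq\ell(f)+1$. If the two sides are equal and finite, then all the critical points of $u$ are nondegenerate.
\end{lemma}

\begin{proof}
We may assume that $\ell(f)<\infty$. Let $\psi$ be the solution on $(0,D)$ of
\[
\psi''=h\psi'+c\psi,\qquad\psi(D/2)=1,\quad\psi'(D/2)=0 .
\]
Since $(\psi\psi'/H)'=(\psi'^2+c\psi^2)/H\geq0$, the function $\psi^2$ has its minimum at $D/2$, and so $\psi\geq1$. Also $y=\psi^2+\psi'^2$ satisfies $y'=2(1+c)\psi\psi'+2h\psi'^2$. Hence $y'\geq-(1+c)y$ near $0$ and $y'\leq(1+c)y$ near $D$, and therefore $\psi$ and $\psi'$ are bounded.

Let $V=Hu'/\psi$ and $W=\psi Lu-\psi'u'$. Differentiating we get
\[
V'=\frac{H}{\psi^2}\,W,\qquad W'=-\psi f' .
\]
Both $V$ and $W$ extend continuously to $[0,D]$, and the zeros of $V$ are exactly the critical points of $u$. By the second identity $W$ is strictly monotone on each lap of $f$, so it has at most $\ell(f)$ zeros in $[0,D]$. By the first identity and Rolle's theorem, $W$ has a zero strictly between any two critical points of $u$. Therefore $Z(u)-1\leq\ell(f)$.

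At a degenerate critical point, including an end point, we have $u'=Lu=0$. Such a point is one more zero of $W$, and the inequality is then strict.
\end{proof}

In particular $Z(u)\leq Z(cu-Lu)$. Taking $c=0$, or $c=c_2$ and then $c=c_1$, we obtain
\begin{equation}\label{Dim}
Z(u)\leq Z(Lu),\qquad Z(P^{-1}u)\leq Z(u)\qquad\text{for all }u\in X .
\end{equation}
The next lemma is a version of a theorem of Sturm, with Liouville's proof (see \cite{BH}).

\begin{lemma}\label{Sturm}
If $w\neq0$ is a linear combination of $\varphi_1,\dots,\varphi_k$, then $Z(w)\leq k+1$.
\end{lemma}

\begin{proof}
Write $w=x_1\varphi_1+\dots+x_j\varphi_j$ with $x_j\neq0$. Since $(H\varphi_j')'=\lambda_jH\varphi_j$, there is a zero of $\varphi_j$ strictly between any two of its critical points. So $Z(\varphi_j)\leq j+1$. These critical points are nondegenerate, by Lemma \ref{Rolle} with $c=0$ and $f=-\lambda_j\varphi_j$. Now $\lambda_j^{-r}L^rw\to x_j\varphi_j$ in $C^2$ as $r\to\infty$. Hence for large $r$ we get from (\ref{Dim}) that $Z(w)\leq Z(L^rw)=Z(\varphi_j)\leq k+1$.
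\end{proof}

\begin{lemma}\label{Limit}
Let $u\in X$ be a nonconstant positive solution of $Pu=\kappa u^q$, with $\kappa>0$. Suppose that $u$ is the $C^2$ limit of functions $u_r\in X$ with $Z(u_r)=k+1$. Then $Z(u)=k+1$, and the critical points of $u$ are nondegenerate.
\end{lemma}

\begin{proof}
Along a subsequence the critical points of $u_r$ converge, and their limits divide $[0,D]$ into at most $k$ intervals on which $u$ is monotone. If $u$ were constant on an interval, that constant would solve the same ordinary differential equation, and by uniqueness $u$ would be constant on $(0,D)$. So $\ell(u)\leq k$. Let $v=c_2u-Lu$, so that $c_1v-Lv=\kappa u^q$. Two applications of Lemma \ref{Rolle} give
\[
Z(u)\leq\ell(v)+1\leq Z(v)\leq\ell(\kappa u^q)+1=\ell(u)+1\leq Z(u).
\]
All these numbers are therefore equal and finite. By the same lemma the critical points of $u$ are nondegenerate, and so $Z(u)=Z(u_r)$ for large $r$.
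\end{proof}

\section{Positive solutions of Equation (\ref{PDE}) by iteration}

Consider the set $\Sigma=\{u\in X:u>0,\ \|u\|_{q+1}=1\}$ and the energy
\[
E(u)=\int uPu=\int\bigl((\Delta u)^2+\alpha|\nabla u|^2+\beta u^2\bigr).
\]
The only constant in $\Sigma$ is $1$, and $E(1)=\beta$. We define $T:\Sigma\to\Sigma$ by
\[
Tu=\kappa(u)\,P^{-1}(u^q),\qquad\kappa(u)=\|P^{-1}(u^q)\|_{q+1}^{-1}.
\]
Since $u^q$ has the same critical points as $u$, it follows from (\ref{Dim}) that $Z(Tu)\leq Z(u)$.

\begin{lemma}\label{Energy}
There are $C>0$ and $\theta\in(0,1)$ such that for every $u\in\Sigma$
\[
E(Tu)+E(u-Tu)\leq E(u),\qquad\kappa(u)\leq E(u),\qquad\|Tu\|_\infty\leq CE(u)\|u\|_\infty^\theta .
\]
\end{lemma}

\begin{proof}
Let $v=Tu$ and $\kappa=\kappa(u)$, so that $Pv=\kappa u^q$. Then $\int uPv=\kappa$, and by H\"older's inequality $E(v)=\kappa\int u^qv\leq\kappa$. Hence
\[
0\leq E(u-v)=E(u)-2\kappa+E(v)\leq E(u)-\kappa\leq E(u)-E(v),
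\]
which proves the first two inequalities.

The assumption $q<p_F^*$ says exactly that $m/4<(q+1)/(q-1)$. So we can choose $s$ with
\[
\max\Bigl\{\frac m4,\frac{q+1}q\Bigr\}<s<\frac{q+1}{q-1}.
\]
Then $\theta=q-(q+1)/s$ lies in $(0,1)$, and $\int u^{qs}\leq\|u\|_\infty^{\theta s}\int u^{q+1}=\|u\|_\infty^{\theta s}$. By (\ref{Sob}) we have $\|v\|_\infty\leq C\kappa\|u^q\|_s\leq CE(u)\|u\|_\infty^\theta$.
\end{proof}

\begin{proposition}\label{Orbits}
Let $K\subset\Sigma$ be bounded in $C^0$, with $\sup_KE<\beta$. Suppose that for every $r\geq1$ there is $v\in K$ such that $Z(T^jv)=k+1$ for $0\leq j\leq r$. Then Equation (\ref{PDE}) has a positive solution in $X$ with exactly $k+1$ critical points in $[0,D]$, all of them nondegenerate.
\end{proposition}

\begin{proof}
Choose $R$ so large that $\|v\|_\infty\leq R$ on $K$ and $C\beta R^\theta\leq R$. By Lemma \ref{Energy} and induction, every iterate $u$ of an element of $K$ satisfies $\kappa(u)\leq E(u)\leq\sup_KE$ and $\|u\|_\infty\leq R$. Since $P^{-1}:C^0\to C^2$ is compact, $\bigcup_{j\geq1}T^j(K)$ is precompact in $C^2$.

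Given $r$, take $v$ as in the hypothesis. By Lemma \ref{Energy}, $\sum_{j=1}^rE(T^jv-T^{j+1}v)\leq\beta$. So one of the functions $Tv,\dots,T^rv$, which we call $u_r$, satisfies
\[
E(u_r-Tu_r)\leq\beta/r,\qquad Z(u_r)=k+1 .
\]
Along a subsequence $u_r\to u$ in $C^2$ and $\kappa(u_r)\to\kappa$. Then $Tu_r\to u$ in $L^2$, and therefore $u=\kappa P^{-1}(u^q)$. The limit $u$ is invariant and nonnegative, with $\|u\|_{q+1}=1$. It follows that $\kappa>0$, and by elliptic regularity and the maximum principle $u$ is positive and smooth. It is not constant, since $E(u)\leq\sup_KE<\beta$. By Lemma \ref{Limit} it has exactly $k+1$ critical points, all nondegenerate. Finally, $(\kappa/\beta)^{1/(q-1)}u$ solves Equation (\ref{PDE}).
\end{proof}

\section{Multiplicity}

It remains to choose the set $K$.

\begin{proof}[Proof of Theorem \ref{Main}]
Fix $k\in\{1,\dots,i\}$. The left side of (\ref{Hyp}) is the negative root of $\lambda^2-\alpha\lambda=\beta(q-1)$. Hence
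\begin{equation}\label{Neg}
\lambda_j^2-\alpha\lambda_j-\beta(q-1)<0\qquad\text{for }1\leq j\leq k .
\end{equation}
For small $x\in\re^k$ let $w_x=\sum_{j=1}^kx_j\varphi_j$ and $u_x=(1+w_x)/\|1+w_x\|_{q+1}\in\Sigma$. We have
\[
E(1+w_x)=\beta+\sum_{j=1}^k(\lambda_j^2-\alpha\lambda_j+\beta)x_j^2,\qquad\|1+w_x\|_{q+1}^2=1+q|x|^2+O(|x|^3),
\]
and so
\[
E(u_x)=\beta+\sum_{j=1}^k\bigl(\lambda_j^2-\alpha\lambda_j-\beta(q-1)\bigr)x_j^2+O(|x|^3).
\]
By (\ref{Neg}) there is a small sphere $S=\{x\in\re^k:|x|=\varepsilon\}$ such that $K=\{u_x:x\in S\}$ satisfies $\sup_KE<\beta$. By Lemma \ref{Sturm}, $Z(u_x)=Z(w_x)\leq k+1$ for $x\in S$.

Fix $r\geq1$ and any points $0<t_1<\dots<t_k<D$. For $p\in[1,q]$ and $x\in S$, let $v_{p,x}$ be the result of applying the map $u\mapsto P^{-1}(u^p)$ to $1+w_x$ a total of $r$ times. Define
\[
\Phi_p(x)=\bigl(v_{p,x}'(t_1),\dots,v_{p,x}'(t_k)\bigr)\in\re^k ,
\]
which is continuous in $(p,x)$. By (\ref{Dim}) we have $Z(v_{p,x})\leq k+1$. So $v_{p,x}$ has at most $k-1$ critical points in $(0,D)$, and $\Phi_p(x)$ is never zero.

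Since $v_{1,x}=\beta^{-r}+P^{-r}w_x$, the map $\Phi_1$ is the restriction to $S$ of a linear map. This linear map is invertible because it has no zero on $S$. Thus $\Phi_q/|\Phi_q|:S\to\mathbb{S}^{k-1}$ is homotopic to a homeomorphism. It is therefore onto, because a map which omits a point is homotopic to a constant and a sphere is not contractible.

Choose $x\in S$ such that $\Phi_q(x)$ is a positive multiple of $(1,-1,1,\dots)$. Then $v_{q,x}$ has a critical point in each of the $k-1$ intervals $(t_j,t_{j+1})$, besides $0$ and $D$. As $T^ru_x$ is a positive multiple of $v_{q,x}$, we get
\[
k+1\leq Z(T^ru_x)\leq\dots\leq Z(Tu_x)\leq Z(u_x)\leq k+1 .
\]
So $K$ satisfies the hypotheses of Proposition \ref{Orbits}, and the theorem follows.
\end{proof}

\begin{remark}\label{Sharp}
The bound on $q$ cannot be omitted, even when $h$ is antisymmetric. Let $F$ be a linear function on the round sphere $\mathbb{S}^n$, $n\geq5$, so that $h=(n-1)\cot t$, $\lambda_1=-n$ and $p_F^*=p^*$. Let $q=p^*$. The Paneitz operator of the sphere is $P_0=\Delta^2-\alpha_0\Delta+\beta_0$, where $\alpha_0=(n^2-2n-4)/2$ and $\beta_0=n(n-4)(n^2-4)/16$. These constants satisfy
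\[
\alpha_0^2=4\beta_0+4,\qquad\lambda_1^2-\alpha_0\lambda_1=\beta_0(q-1).
\]
So for $\alpha=\alpha_0$ and $\beta=\beta_0+\frac12$ we have $\alpha^2>4\beta$, and (\ref{Hyp}) holds with $i=1$. A positive solution $u$ of Equation (\ref{PDE}) satisfies $P_0u=fu^q$ with $f=\beta-\frac12u^{1-q}$. For every positive solution of an equation $P_0u=fu^{p^*}$, the Kazdan--Warner identity (see \cite{DHL}) states that
\[
\int\langle\nabla f,\nabla F\rangle\,u^{p^*+1}=0 .
\]
If $u$ were invariant with $Z(u)=2$, the integrand would have a strict sign away from the poles. Hence Equation (\ref{ODE}) has no positive solution with exactly two critical points.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BH} P. B\'erard, B. Helffer, {\it Sturm's theorem on zeros of linear combinations of eigenfunctions}, arXiv:1706.08247.

\bibitem{BJP} A. Betancourt de la Parra, J. Julio-Batalla, J. Petean, {\it Global bifurcation techniques for Yamabe type equations on Riemannian manifolds}, Nonlinear Anal. 202 (2021); arXiv:1905.09305.

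\bibitem{BPS} R. G. Bettiol, P. Piccione, Y. Sire, {\it Nonuniqueness of conformal metrics with constant $Q$-curvature}, Int. Math. Res. Not. (2021), 6967--6992.

\bibitem{BF} P. Brunovsk\'y, B. Fiedler, {\it Connecting orbits in scalar reaction diffusion equations}, Dynamics Reported 1 (1988), 57--89.

\bibitem{BT} A. P. Buslaev, V. M. Tikhomirov, {\it Spectra of nonlinear differential equations and widths of Sobolev classes}, Math. USSR-Sb. 71 (1992), 427--446.

\bibitem{CR} M. G. Crandall, P. H. Rabinowitz, {\it Bifurcation from simple eigenvalues}, J. Funct. Anal. 8 (1971), 321--340.

\bibitem{DHL} Z. Djadli, E. Hebey, M. Ledoux, {\it Paneitz-type operators and applications}, Duke Math. J. 104 (2000), 129--169.

\bibitem{EL} D. E. Edmunds, J. Lang, {\it Asymptotics for eigenvalues of a non-linear integral system}, arXiv:0705.0192.

\bibitem{GM} M. J. Gursky, A. Malchiodi, {\it A strong maximum principle for the Paneitz operator and a non-local flow for the $Q$-curvature}, J. Eur. Math. Soc. 17 (2015), 2137--2173.

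\bibitem{HY} F. Hang, P. C. Yang, {\it $Q$-curvature on a class of manifolds with dimension at least 5}, Comm. Pure Appl. Math. 69 (2016), 1452--1491.

\bibitem{HP} G. Henry, J. Petean, {\it Isoparametric hypersurfaces and metrics of constant scalar curvature}, Asian J. Math. 18 (2014); arXiv:1103.0314.

\bibitem{JP} J. Julio-Batalla, J. Petean, {\it Global bifurcation for Paneitz type equations and constant $Q$-curvature metrics}, J. Differential Equations 410 (2024); arXiv:2312.01226. Numbered references are to the arXiv version.

\bibitem{Lin} C.-S. Lin, {\it A classification of solutions of a conformally invariant fourth order equation in $\re^n$}, Comment. Math. Helv. 73 (1998), 206--231.

\bibitem{Ma} H. Matano, {\it Nonincrease of the lap-number of a solution for a one-dimensional semilinear parabolic equation}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. 29 (1982), 401--441.

\bibitem{Po} G. P\'olya, {\it On the mean-value theorem corresponding to a given linear homogeneous differential equation}, Trans. Amer. Math. Soc. 24 (1922), 312--324.

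\bibitem{Ra} P. H. Rabinowitz, {\it Some global results for nonlinear eigenvalue problems}, J. Funct. Anal. 7 (1971), 487--513.

\bibitem{Wa} Q.-M. Wang, {\it Isoparametric functions on Riemannian manifolds. I}, Math. Ann. 277 (1987), 639--646.

\bibitem{WX} J. Wei, X. Xu, {\it Classification of solutions of higher order conformally invariant equations}, Math. Ann. 313 (1999), 207--228.

\end{thebibliography}

\end{document}
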